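# The Horrocks–Mumford threefold of level 55: modularity from two point counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved, with extensive machine computation, that the middle cohomology of a certain Horrocks–Mumford quintic comes from newforms of weights 4 and 2 and levels 55 and 550. We give a proof that can be checked by hand. The Heisenberg symmetry forces an Eisenstein congruence, after which it suffices to count points over $\mathbb F_3$ and $\mathbb F_7$.

## 1. Introduction

When the middle cohomology of a Calabi–Yau threefold over $\mathbb Q$ breaks into compatible two-dimensional pieces, Serre's conjecture implies that the pieces are modular [GY]. It neither produces the splitting nor names the modular forms.

Lee [Le] did both for a resolved Horrocks–Mumford quintic $\hat X$. He showed that $H^3(\hat X)$ is made up of the rational newform of weight 4 and level 55 and an elliptic curve of conductor 550. His proof, the only one we know of, finds the singularities with Macaulay2 and the Betti numbers with a computer count over $\mathbb F_{31}$. It then applies the 2-adic Faltings–Serre argument that Schütt [Sc] had developed for the same newform. This requires tables of cubic and quartic fields and point counts at seven primes up to 83.

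This note gives a proof without these computations and without Serre's conjecture. The equations of the threefold are trinomials, so its singularities and Betti numbers can be found directly. The main change is to work 5-adically. Counting orbits of the Heisenberg group shows that the trace of Frobenius on the weight 4 piece is $p+p^2$ modulo 5, and even modulo 25 when $p\equiv1\pmod 5$. Given this, the traces at 3 and 7 identify the representation. The only number field whose arithmetic is needed is the fifth cyclotomic field. From tables we take only the data of the two newforms: nine coefficients of one and an elliptic curve attached to the other.

The list of nodes, the ruled surface and the exact sequence for $H^2$ appear in [Le], the last two following Hulek and Verrill [HV]. We prove them again here. The link between vanishing cycles and deformations goes back to Friedman [Fr], and the use of the Weil bound to find a trace on $H^2$ to Werner and van Geemen [WG]. Lemma 3.4 uses the pseudo-representations of Wiles [Wi]. It is modelled on tangent space calculations of Bellaïche [Be], Calegari–Emerton [CE] and Wake–Wang-Erickson [WW]; in the last two, local conditions force first-order deformations to be reducible. For algorithmic comparison of residually reducible representations, see [FS].

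## 2. The threefold

### 2.1. Equations and symmetries

Indices lie in $\mathbb Z/5$, the characteristic is never 2, 5 or 11, and $\epsilon$ is a primitive fifth root of unity. Put $K=\mathbb Q(\epsilon)$. Lee's partial resolution $\tilde X\subset\mathbb P^4(x)\times\mathbb P^4(z)$ of the quintic with parameter $(2:-1:0:0:-1)$ is given by
$$F_i(x,z)=2x_iz_i-x_{i+1}z_{i+2}-x_{i-1}z_{i-2}=0\qquad(i\in\mathbb Z/5),$$
and $\hat X$ is the blowup of its singular points. The Heisenberg group acts through $(\mathbb Z/5)^2$. It is generated by the cyclic shift $\sigma$ of the indices and by $\tau:(x_i,z_i)\mapsto(\epsilon^ix_i,\epsilon^{2i}z_i)$.

Let $U\subset\tilde X$ be the open set where no coordinate vanishes. The monomials
$$u_i=\frac{x_{i+1}z_{i+2}}{x_iz_i},\qquad v_i=\frac{x_{i-1}z_{i-2}}{x_iz_i}$$
map the torus of $\mathbb P^4\times\mathbb P^4$ to the 8-dimensional torus $\prod u_i=\prod v_i=1$. On the kernel we have $x_{i+1}/x_i=z_i/z_{i+2}=z_{i-1}/z_{i+1}$, so the kernel is $\mu_5=\langle\tau\rangle$. Thus $U$ is the preimage, under an isogeny of degree 5, of
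$$Y=\Big\{u_i+v_i=2,\ \ \prod u_i=\prod v_i=1\Big\}.$$

To describe the rest of $\tilde X$, put $q_i=2z_i^2-z_{i+1}z_{i+4}+4z_{i+2}z_{i+3}$. The *support* of $z$ is $\{i:z_i\ne0\}$.

**Lemma 2.1.** *The complement of $U$ is the disjoint union of the following five sets and their shifts.*

| Support of $z$ | Conditions |
|---|---|
| $\{0\}$ | $x_0=x_1=x_4=0$ |
| $\{2,3\}$ | $x_2=x_3=x_1z_2+x_4z_3=0$ |
| $\{1,4\}$ | $x=(2z_1z_4:z_4^2:0:0:z_1^2)$ |
| $\{1,2,3,4\}$ | $x=\big(z_3(2tz_1/z_4-s):tz_3:sz_4:2sz_2:-tz_2\big)$, $\ sA=0$, $\ 2tB=sz_4C$ |
| $\mathbb Z/5$ | $x=(0:z_3:2z_1:-2z_4:-z_2)$, $\ q_1=q_4=0$ |

*Here $(s:t)\in\mathbb P^1$, $A=4z_2z_3-z_1z_4$, $B=z_1^2z_3+z_2z_4^2$ and $C=z_1z_3-2z_2^2$.*

*Proof.* Solve the equations $F_i=0$, which are linear in $x$. The first three rows are immediate, and the supports $\{0,1,4\}$ and $\{0,2,3\}$ force $x=0$. In the fourth row, $F_0,F_1,F_2$ give the form of $x$, and $F_3,F_4$ give the two conditions. If $z$ has full support, we may shift so that $x_0=0$. Then $F_0,F_1,F_4$ determine $x$, and $F_2,F_3$ become $q_4,-q_1$. ∎

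### 2.2. Singularities of $\tilde X$

Consider the trilinear form
$$\Phi(\lambda,x,z)=\sum_i\lambda_iF_i=\sum_jx_jG_j,\qquad G_j=2\lambda_jz_j-\lambda_{j-1}z_{j+1}-\lambda_{j+1}z_{j-1}.$$
It is symmetric in $\lambda$ and $z$. It is invariant under $\sigma$ and $\tau$ if they act on $\lambda$ as on $z$.

By the Jacobian criterion, $(x,z)$ is a singular point of $\tilde X$ exactly when $(\lambda,x,z)$ is a critical point of $\Phi$ for some $\lambda\ne0$. Suppose that the Hessian of $\Phi$ at this point, in an affine chart of $(\mathbb P^4)^3$, is nondegenerate. Then four of the $dF_i$ are independent, and the Hessian is the sum of four hyperbolic planes and the quadratic form of the tangent cone. So the point is a node. If the Hessian is split, both rulings of the exceptional quadric are defined over the field of the point, and we call the node *split*.

**Proposition 2.2.** *The singularities of $\tilde X$ are 65 nodes. Up to $\sigma$, $\tau$ and the exchange of $\lambda$ and $z$, their triples $(\lambda,x,z)$ are as follows, where $e_i$ is the standard basis.*

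1. *Five $\tau$-nodes: $\lambda=x=z=(1,1,1,1,1)$. The tangent cone has discriminant 5.*
2. *Ten split $\sigma$-nodes: $(e_2,e_0,e_3)$.*
3. *Fifty split regular nodes: $\lambda=(0,0,1,-1,0)$, $x=(2,-1,0,0,-1)$, $z=(0,2,-1,1,-2)$.*

*In particular, $\hat X$ is smooth and projective over $\mathbb Z[1/110]$.*

*Proof.* Write the three terms of $\lambda_iF_i$ as $a_i-b_i-c_i$. At a critical point, the logarithmic derivatives of $\Phi$ give
$$a_i=b_i+c_i=b_{i-1}+c_{i+1}=b_{i-2}+c_{i+2}.$$
Hence $b_{i+1}-b_i=c_{i+2}-c_{i+1}=b_{i-1}-b_{i-2}$. These five differences are therefore equal, and they sum to zero. So $a_i,b_i,c_i$ do not depend on $i$. Since $\prod a_i=32\prod b_i=32\prod c_i$, either no term of $\Phi$ vanishes or all do.

**Case 1.** *No term vanishes.* Then $(x,z)\in U$, with $u_i=u$ and $v_i=v$ independent of $i$. We claim that
$$u^5=v^5=1,\quad u+v=2\quad\Longrightarrow\quad u=v=1.\tag{1}$$
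If $u\ne1$, write $v=u^k$. The values $k=0,1,4$ force $u=1$. The values $k=2,3$ make $-2$ a primitive fifth root of unity, which happens only in characteristic 11. This proves (1).

We obtain the five points over $u_i=v_i=1$. In the coordinates $w_i=u_i-1$, the tangent cone of $Y$ there is $\sum w_i=\sum w_i^2=0$, of discriminant 5.

**Case 2.** *All terms vanish.* Let $L$ and $Z$ be the supports of $\lambda$ and $z$, and assume $|L|\le|Z|$. Lemma 2.1 applies to both $(x,z)$ and $(x,\lambda)$. For $i\in L$ all three terms of $F_i$ vanish. This rules out $|Z|=5$, since $x$ then has at most one zero coordinate.

If $Z=\{1,4\}$, the equations $G_j=0$ give $L=\{0\}$. Then the first and third rows of the lemma disagree about $x_0$. If $Z=\{2,3\}$, they give $L=\{1,2\}$ or $\{3,4\}$. Then the second row, applied to both $z$ and $\lambda$, forces $x=0$.

If $|Z|=1$, they show that $L$ and $Z$ are adjacent, which gives the $\sigma$-nodes. The quadratic part of $\Phi$ at $(e_2,e_0,e_3)$ is
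$$x_2(2z_2-\lambda_1)-z_4(\lambda_1+x_3)+2x_3\lambda_3+z_0(2\lambda_0-x_1)-x_4\lambda_0-\lambda_4z_1.$$
The twelve linear factors are independent, so this form is nondegenerate and split.

Finally, let $Z=\{1,2,3,4\}$. In the notation of the lemma, $0\in L$ forces $t=0$, either of $2,3\in L$ forces $s=0$, and either of $1,4\in L$ forces both. So exactly one of $s,t$ vanishes, and $x$ has three nonzero coordinates. The first row then excludes $|L|=1$. Hence $L=\{2,3\}$ and $s=0$.

Our point thus lies in the subspace $\lambda_0=\lambda_1=\lambda_4=x_2=x_3=z_0=0$, on which $\Phi$ vanishes identically. The six normal derivatives give the equations
$$2x_1z_1=x_0z_4,\qquad 2x_4z_4=x_0z_1,\qquad x_1\lambda_2=-x_4\lambda_3,$$
$$2\lambda_2z_2=\lambda_3z_1,\qquad x_1z_2=-x_4z_3,\qquad 2\lambda_3z_3=\lambda_2z_4.$$
With $x_0=z_1=2$, $\lambda_2=1$ and $x_1=\theta$, they say in turn that
$$z_4=2\theta,\quad x_4=\theta^{-1},\quad\lambda_3=-\theta^2,\quad z_2=-\theta^2,\quad z_3=\theta^4,\quad\theta^5=-1.$$
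These are the regular nodes. The solutions are simple, so the Hessian is $\begin{pmatrix}*&J\\J^T&0\end{pmatrix}$ with $J$ invertible. It is therefore nondegenerate and split. ∎

### 2.3. Topology of $\hat X$

We now work in characteristic zero. Classically, the quadrics $z_i^2+az_{i+2}z_{i+3}-a^{-1}z_{i+1}z_{i+4}$ cut out a smooth curve of genus one and degree five whenever $a(a^{10}+11a^5-1)\ne0$ [Hu, Ch. IV]. Taking $a=2$ gives the curve $E=\{q_0=\dots=q_4=0\}$, which Lee calls $E_2$. It meets $z_0=0$ in the $\tau$-orbit of the rational point $(0:2:-1:1:-2)$.

Automorphisms of $E$ of order 5 are translations. So the action of $\sigma$ and $\tau$ shows that $E$ has a rational point of order 5 and that all of $E[5]$ is defined over $K$.

**Lemma 2.3.** *The curve $E$ lies in the isogeny class attached to the newform 550K1. It has five points over each of $\mathbb F_3$ and $\mathbb F_7$.*

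*Proof.* The functions $r_i=z_{i-1}z_{i+1}/(4z_{i-2}z_{i+2})$ have product $32^{-2}$, and $q_i=0$ reads $32r_{i-1}r_ir_{i+1}=r_i-1$. Hence $r_3-1=1/(32r_0r_1)=r_2/(r_1-1)$. Substituting this in $32r_1r_2r_3=r_2-1$ gives
$$(r_1-1)(r_2-1)=32r_1r_2(r_1+r_2-1).$$
So $x=32/(1-r_1)$, $y=r_1r_2x^2$ defines a nonconstant map from $E$ to
$$y^2-31xy+1024y=x^3-32x^2.$$
This curve has $c_4=1455745$ and $c_6=-1756441025$. It is therefore the curve $[1,1,1,-30328,2020281]$, with Cremona label 550k3 [LM]. The point counts are read off from its equation. ∎

**Proposition 2.4.** *We have $b_1(\hat X)=0$, $b_2(\hat X)=81$ and*
$$H^3(\hat X_{\overline{\mathbb Q}},\mathbb Q_l)\cong V\oplus H^1(E_{\overline{\mathbb Q}},\mathbb Q_l)(-1),$$
*where $\dim V=2$ and $\det V=\mathbb Q_l(-3)$. The group $H^2(\hat X)$ is spanned by divisor classes, on which the Galois group acts through $\mathrm{Gal}(K/\mathbb Q)$.*

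*Proof.* By the Lefschetz hyperplane theorem, $\tilde X$ has the same $H^1$ and $H^2$ as $\mathbb P^4\times\mathbb P^4$. So $b_1(\hat X)=0$. If $Q_P$ are the exceptional quadrics, the sequence
$$H^2(\tilde X)\to H^2(\hat X)\to\bigoplus H^2(Q_P)$$
is exact. Hence $H^2(\hat X)$ has type $(1,1)$, so it is spanned by divisor classes. The Galois action on these has finite image. Over $K$ it is unipotent, because all nodes and rulings are defined over $K$, and so it is trivial.

**Step 1.** *The elliptic summand.* Every fibre of $\tilde X\to\mathbb P^4(z)$ over $E$ is a line. At $(0:2:-1:1:-2)$ this holds because $A=B=C=0$. Over a point of full support, Lemma 2.1 shows that the fibre is a linear space meeting $x_0=0$ in exactly one point and $x_1=0$ in a different point.

Let $j:S\to\hat X$ be the strict transform of this $\mathbb P^1$-bundle, with projection $\pi:S\to E$. Since $K_{\hat X}=\sum Q_P$ misses a general fibre of $\pi$, adjunction shows that the normal bundle of $S$ has degree $-2$ on that fibre. Therefore
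$$\langle j_*\pi^*\alpha,\ j_*\pi^*\beta\rangle=-2\langle\alpha,\beta\rangle\qquad(\alpha,\beta\in H^1(E)).$$
So $H^1(E)(-1)$ embeds in $H^3(\hat X)$ as a nondegenerate subspace, of Hodge type $(2,1)+(1,2)$. Let $V$ be its orthogonal complement. As $K_{\hat X}$ is effective, $\dim V\geq2$.

**Step 2.** *Vanishing cycles.* A smooth intersection of five divisors of type $(1,1)$ has Euler number $-100$ and $b_2=2$, so $b_3=106$. By Clemens's formula ([Cl]; see [Ro, Thm. 3.2]), $b_3(\hat X)=106-2r$, where $r$ is the dimension of the span of the 65 vanishing spheres.

Perturb $\Phi$ to $\Phi+t\Psi$, with $\Psi$ a general trilinear form. The critical value near a triple $P$ becomes $s_P=t\Psi(P)+O(t^2)$, and by the Morse lemma the perturbed threefold has local equation $w_1^2+\dots+w_4^2=s_P$. Rescaling the $w_i$ shows that the period of the residue 3-form over the vanishing sphere is $c_P\Psi(P)t+o(t)$, with $c_P\ne0$ independent of $\Psi$.

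A relation with coefficients $n_P$ among the spheres therefore gives $\sum n_Pc_P\Psi(P)=0$ for all $\Psi$. Hence $r\ge\dim W$, where $W$ is the span of the 65 tensors $\lambda\otimes x\otimes z$.

**Step 3.** *We have $\dim W\geq51$.* Split $W$ into eigenspaces $W_c$ for $\tau$, noting that $e_{m-d}\otimes e_{m+c}\otimes e_{m+d}$ has eigenvalue $\epsilon^c$. The $\sigma$-nodes give ten of these basis tensors in $W_0$, and the $\tau$-nodes give the sum of all 25 with $c=0$. So $\dim W_0\ge11$.

For $c\ne0$, project $W_c$ to the span of the ten tensors $e_m^\pm=e_{m\mp1}\otimes e_{m+c}\otimes e_{m\pm1}$. These are permuted simply transitively by the cyclic group generated by $\sigma$ and the exchange of $\lambda$ and $z$. The $c$-component of the regular node in Proposition 2.2 projects to
$$-2(x_{3+c}\,e_3^++x_{2+c}\,e_2^-)=-2(x_{3+c}+x_{2+c}\,\gamma)\,e_3^+$$
for some $\gamma$ in this group. Since $x=(2,-1,0,0,-1)$, we have $|x_{3+c}|\ne|x_{2+c}|$, so the operator $x_{3+c}+x_{2+c}\gamma$ is invertible. The ten translates of the projection are thus independent, and $\dim W_c\geq10$.

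It follows that $b_3(\hat X)\le4$. So $\dim V=2$, and Poincaré duality gives $\det V$. Finally, $\hat X$ has Euler number $-100+4\cdot65=160$, so $b_2=81$. ∎

## 3. Modularity of $\hat X$

### 3.1. Orbits and point counts

For $p\ne2,5,11$, let $a_p(V)$ and $a_p(E)$ be the traces of geometric Frobenius on $V$ and $H^1(E)$. The Lefschetz trace formula reads
$$\#\hat X(\mathbb F_p)=1+p^3+k_p(p+p^2)-a_p(V)-p\,a_p(E),\tag{2}$$
where the integer $k_p$ is the trace on divisor classes. In particular, $a_p(V)$ is an integer independent of $l\neq p$. By Proposition 2.4, $k_p=81$ if $p\equiv1\pmod5$. It takes a single value $k$ for $p\equiv\pm2\pmod 5$, since these two classes are inverse to each other.

All 65 nodes are rational if $p\equiv1\pmod5$. Otherwise the rational ones are the ten $\sigma$-nodes, ten regular nodes and one $\tau$-node. Thus
$$\#\hat X(\mathbb F_p)-\#\tilde X(\mathbb F_p)=\begin{cases}65(p^2+2p)&p\equiv1\pmod5,\\ 21p^2+\big(41+(\tfrac5p)\big)p&\text{otherwise.}\end{cases}\tag{3}$$

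**Proposition 3.1.** *We have $k=33$, $a_3(V)=-3$ and $a_7(V)=-9$.*

*Proof.* Let $p=3$ or $7$. An isogeny of degree 5 between split tori is then bijective on $\mathbb F_p$-points.

The first three rows of Lemma 2.1 have $p+1$, $p^2-1$ and $p-1$ points. In the fourth row, set $z_1=1$. Each of $A=0$ and $B=0$ has $(p-1)^2$ solutions. They share the $p-1$ solutions with $z_4=-1/(4z_2^2)$, and on these $C=0$ means $32z_2^5=-1$, which has one root. There is a line of points $x$ over that solution and a single $x$ over each of the others. So the row has $2(p-1)^2+1$ points.

In the last row, the four ratios in
$$4\frac{z_1z_2}{z_0z_3}+2\frac{z_4^2}{z_0z_3}=1,\qquad4\frac{z_3z_4}{z_0z_2}+2\frac{z_1^2}{z_0z_2}=1$$
define an isogeny of degree 5, so there are $(p-2)^2$ points. Adding the rows and their shifts,
$$\#\tilde X(\mathbb F_p)=\#Y(\mathbb F_p)+20p^2-30p+30.$$

Clearly $\#Y(\mathbb F_3)=1$. Over $\mathbb F_7$, let $3,6,4,5$ occur $m,m',n,n'$ times among the $u_i$, the remaining $u_i$ being 1. Logarithms to base 3 turn the equations of $Y$ into
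$$m+3m'+4n+5n'\equiv3m+m'+5n+4n'\equiv0\pmod6.$$
Equivalently, $m\equiv-m'\equiv n'-n\pmod3$ and $n\equiv n'\equiv m+m'\pmod2$. The points are therefore the permutations of
$$(1,1,1,1,1),\quad(1,4,4,5,5),\quad(3,3,3,4,5),\quad(6,6,6,4,5),$$
and there are $1+30+20+20=71$ of them. We obtain:

| $p$ | $\#Y$ | $\#\tilde X$ | $\#\hat X$ | $a_p(E)$ | $a_p(V)$, by (2) |
|---|---|---|---|---|---|
| 3 | 1 | 121 | 430 | $-1$ | $-3+12(k-33)$ |
| 7 | 71 | 871 | 2180 | $3$ | $-9+56(k-33)$ |

The Weil bound $|a_7(V)|\le2\cdot7^{3/2}<38$ forces $k=33$. ∎

**Proposition 3.2.** *The congruence $a_p(V)\equiv p+p^2$ holds modulo 5 for all $p\neq2,5,11$, and modulo 25 if moreover $p\equiv1\pmod5$.*

*Proof.* Because of the torsion points of $E$, the same congruences hold for $p\,a_p(E)$. So it suffices to show that $t_p=a_p(V)+p\,a_p(E)$ is congruent to $2(p+p^2)$.

The fixed points of $\tau$ on $\tilde X$ are pairs of coordinate points, and these are the ten $\sigma$-nodes. A fixed point of $\sigma\tau^j$ lies in $U$ and has $u_i,v_i$ independent of $i$, so it is a $\tau$-node by (1). Hence $(\mathbb Z/5)^2$ acts freely away from these 15 points.

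If $p\equiv1\pmod5$, it follows that $\#\tilde X(\mathbb F_p)\equiv15\pmod{25}$. By (2) and (3),
$$t_p-2(p+p^2)\equiv p^3+14p^2-51p-14\equiv-50-20(p-1)\equiv0\pmod{25}.$$

Otherwise $\sigma$ has exactly one rational fixed point, so $\#\tilde X(\mathbb F_p)\equiv1\pmod5$. Also $(\frac5p)\equiv p^2$, and either $k_p=33$ or $p+p^2\equiv0$. Hence
$$t_p\equiv p^3+3(p+p^2)-p^2-p-p^3=2(p+p^2)\pmod5.\qquad∎$$

### 3.2. Eisenstein representations

Let $G$ be the Galois group of the maximal extension of $\mathbb Q$ unramified outside $2,5,11,\infty$. Let $G_K\subset G$ be the subgroup fixing $K$, and let $D_p$ be a decomposition group at $p$. Note that $D_{11}\subset G_K$. Write $\chi$ for the 5-adic cyclotomic character and $\omega$ for its reduction. From now on, Frobenius elements are arithmetic.

Call a continuous representation $\rho:G\to GL_2(\mathbb Q_5)$ *Eisenstein* if $\det\rho=\chi^3$ and $\operatorname{tr}\rho\equiv\chi+\chi^2\pmod5$.

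**Lemma 3.3.** *Let $\rho$ be Eisenstein and let $p=2$ or $11$. Then $\rho$ is at most tamely ramified at $p$. If it is ramified, then $\operatorname{tr}\rho=\chi+\chi^2$ on $D_p$.*

*Proof.* Inertia acts unipotently modulo 5, so its image is a pro-5 group, generated by the image of a tame generator $\iota$. A Frobenius element $F$ satisfies $F\iota F^{-1}=\iota^p$. So the eigenvalues of $\rho(\iota)$ are roots of unity. They have 5-power order and degree at most 2 over $\mathbb Q_5$, so they equal 1.

If $N=\rho(\iota)-1\ne0$, the relation $\rho(F)N\rho(F)^{-1}=pN$ shows that $\rho(D_p)$ is triangular and that the eigenvalues of $\rho(F)$ have ratio $p$. Their product is $p^3$, so they are $\pm(p,p^2)$. The congruence for the trace selects the plus sign, since $5\nmid p+p^2$. ∎

**Lemma 3.4.** *Let $\rho,\rho'$ be Eisenstein, with traces congruent modulo $5^n$ for some $n\geq1$. Put*
$$t=5^{-n}(\operatorname{tr}\rho-\operatorname{tr}\rho')\bmod5.$$
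*Assume one of the following:*

- *(a) $t$ vanishes on $G_K$;*
- *(b) $t$ vanishes on $D_{11}$, and $\rho,\rho'$ are unramified at 2.*

*Then $t=(\omega^2-\omega)\phi$ for a homomorphism $\phi:G\to\mathbb F_5$ that is unramified wherever both $\rho$ and $\rho'$ are. If moreover $t(\mathrm{Frob}_3)=t(\mathrm{Frob}_7)=0$, then $t=0$.*

*Proof.* Write $\rho=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ in a basis where a complex conjugation $\kappa$ is $\mathrm{diag}(1,-1)$. Then $a(g)$ and $d(g)$ are $\frac12(\operatorname{tr}\rho(g)\pm\operatorname{tr}\rho(\kappa g))$. Put
$$m(g,h)=b(g)c(h)=a(gh)-a(g)a(h).$$
The functions $a,d,m$ are integral and reduce modulo 5 to $\omega^2,\omega,0$. They agree modulo $5^n$ with the corresponding functions for $\rho'$. Let $\alpha,\delta,\xi$ be the three differences, divided by $5^n$ and reduced modulo 5. Then $t=\alpha+\delta$, and matrix multiplication and the equality of determinants give
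$$\alpha(gh)=\alpha(g)\omega^2(h)+\omega^2(g)\alpha(h)+\xi(g,h),\qquad\omega(g)\alpha(g)+\omega^2(g)\delta(g)=\xi(g,g),\tag{4}$$
$$\xi(gg',h)=\omega^2(g)\xi(g',h)+\omega(g')\xi(g,h),\qquad\xi(g,hh')=\omega^2(h')\xi(g,h)+\omega(h)\xi(g,h').\tag{5}$$

We claim that $\xi=0$. Let $H=G_K$ in case (a) and $H=D_{11}$ in case (b). On $H\times H$ the function $\xi$ is bilinear by (5) and alternating by (4). We first show that it vanishes there.

In case (a), let $g,h\in H$ and choose $s\in G$ with $\omega(s)=2$. By (5),
$$2\xi(g,h)=\xi(sgs^{-1},h)=-\xi(h,sgs^{-1})=-2^{-1}\xi(h,g)=2^{-1}\xi(g,h),$$
so $\xi(g,h)=0$. In case (b), apply $\alpha$ to the relation $F\iota=\iota^{11}F$ between the generators of the tame quotient of $D_{11}$. By (4) this gives $\xi(F,\iota)=\xi(\iota,F)$. So the alternating form again vanishes.

By (5), the functions $\xi(\cdot,h)/\omega$ and $\xi(g,\cdot)/\omega^2$ are cocycles with values in $\mathbb F_5(\omega)$ and $\mathbb F_5(\omega^{-1})$ respectively. They vanish at $\kappa$. It is enough to show that any one of these cocycles which vanishes on $H$ is zero, since we can then treat the two variables in turn.

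If the cocycle vanishes on $G_K$, it is a coboundary, because $[K:\mathbb Q]=4$. It is then zero, because it vanishes at $\kappa$ and $\omega(\kappa)=-1$.

Otherwise we are in case (b), and its restriction to $G_K$ cuts out a cyclic quintic extension of $K$, unramified outside 5 and split above 11. Since $K$ has class number one, this extension is $K(\sqrt[5]w)$ with $w\in\mathbb Z[\epsilon,1/5]^\times$. Modulo fifth powers, this unit group has the basis
$$5,\qquad\epsilon,\qquad\tfrac{1+\sqrt5}2,$$
on which $\mathrm{Gal}(K/\mathbb Q)$ acts by $1,\omega,\omega^2$ respectively. By Kummer duality, $w$ lies in the eigenspace for $\omega\cdot\omega^{\mp1}$. So we may take $w=5$ or $w=\frac{1+\sqrt5}2$. Modulo a prime above 11, $w$ is then $5$, $4$ or $8$. But the fifth powers in $\mathbb F_{11}^\times$ are $\pm1$, so the extension is not split. This contradiction proves the claim.

Now (4) shows that $\phi=\alpha/\omega^2$ is a homomorphism and that $\delta=-\omega\phi$. This gives the first assertion. By the Kronecker–Weber theorem, $\phi$ factors through $(\mathbb Z/25)^\times\times(\mathbb Z/11)^\times$ modulo fifth powers. This quotient is generated by 3 and 7, because 3 is a primitive root modulo 25, while 7 is a primitive root modulo 11 and $7^4\equiv1\pmod{25}$. As $\omega^2-\omega$ is nonzero at both primes, the second assertion follows. ∎

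### 3.3. Proof of the main theorem

Let $f$ be the newform 55k4A1, of weight 4 and level 55. It is 55.4.a.a in [LM], and its first prime coefficients are:

| $p$ | 2 | 3 | 5 | 7 | 11 | 13 | 17 | 19 | 23 |
|---|---|---|---|---|---|---|---|---|---|
| $a_p(f)$ | 1 | $-3$ | $-5$ | $-9$ | 11 | 2 | 21 | $-85$ | 22 |

Deligne's 5-adic representation $\rho_f$ has determinant $\chi^3$ and trace $a_p(f)$ at $\mathrm{Frob}_p$ for $p\nmid55$. Its conductor away from 5 equals the level away from 5 [Ca]. So it is unramified at 2 and ramified at 11.

**Theorem 3.5** (Lee). *For every prime $l$, the semisimplification of $H^3(\hat X_{\overline{\mathbb Q}},\mathbb Q_l)$ is the direct sum of the two-dimensional representation attached to $f$ and of $H^1(E_{\overline{\mathbb Q}},\mathbb Q_l)(-1)$. The curve $E$ is attached to the newform 550K1, of weight 2 and level 550.*

*Proof.* By Lemma 2.3, Proposition 2.4 and the Chebotarev density theorem, it remains to show that $a_p(V)=a_p(f)$ for $p\neq2,5,11$. We may take $l=5$. Let $\rho_V$ be the dual of $V$, and let $\rho_0=\chi\oplus\chi^2$. By Proposition 3.2 and Chebotarev, $\rho_V$ is Eisenstein and
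$$\operatorname{tr}\rho_V\equiv\operatorname{tr}\rho_0\pmod{25}\quad\text{on }G_K.\tag{6}$$

**Step 1.** *The representation $\rho_f$ is Eisenstein and also satisfies (6).*

The newform $f_5=\eta(z)^4\eta(5z)^4\in S_4(\Gamma_0(5))$ satisfies
$$f_5\equiv\eta^{24}\equiv\sum n\sigma_1(n)q^n\pmod5$$
by Ramanujan's congruence. The table and the Hecke relations then show that $f\equiv f_5(z)-f_5(11z)\pmod5$ through the coefficient of $q^{24}$. By Sturm's theorem [St], two integral forms in $M_4(\Gamma_0(55))$ that are congruent this far are congruent. Hence $\rho_f$ is Eisenstein.

By Lemma 3.3, $\operatorname{tr}\rho_f=\operatorname{tr}\rho_0$ on $D_{11}$. Apply Lemma 3.4(b) to $\rho_f,\rho_0$ with $n=1$. Since $\omega^2-\omega$ vanishes on $G_K$, we obtain (6) for $\rho_f$.

**Step 2.** *We have $\operatorname{tr}\rho_V\equiv\operatorname{tr}\rho_f\pmod{25}$ on $G$.*

The traces are congruent modulo 25 on $G_K$ by Step 1, and they are equal at 3 and 7 by Proposition 3.1. Apply Lemma 3.4(a) with $n=1$.

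**Step 3.** *The representation $\rho_V$ is unramified at 2 and ramified at 11.*

If it were ramified at 2, Lemma 3.3 would give trace 6 at a Frobenius element there. This contradicts Step 2, since $a_2(f)=1$.

Suppose it were unramified at 11. Apply Lemma 3.4(a) to $\rho_V,\rho_0$ with $n=1$. The resulting $\phi$ factors through $(\mathbb Z/25)^\times$, so it vanishes at 7. This gives $-9\equiv7+7^2\pmod{25}$, which is false.

**Step 4.** *The traces are equal.*

Both $\rho_V$ and $\rho_f$ are unramified at 2. Their traces agree on $D_{11}$ by Lemma 3.3, and they agree at 3 and 7. By Lemma 3.4(b), a congruence between the traces modulo $5^n$ therefore implies one modulo $5^{n+1}$. By induction, $\operatorname{tr}\rho_V=\operatorname{tr}\rho_f$. ∎

**Corollary.** *If $g$ denotes the newform 550K1, then $L(H^3(\hat X),s)$ and $L(f,s)L(g,s-1)$ have the same Euler factor at every prime other than 2, 5 and 11.*
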